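\documentclass[10pt]{amsart}
\usepackage{amsmath,amssymb,enumerate}

\newtheorem{theorem}{Theorem}
\newtheorem{corollary}{Corollary}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}[lemma]{Proposition}
\newtheorem{thmx}{Theorem}
\renewcommand{\thethmx}{\Alph{thmx}}
\theoremstyle{definition}
\newtheorem{definition}[lemma]{Definition}
\newtheorem{notation}[lemma]{Notation}
\theoremstyle{remark}
\newtheorem{remark}{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathrm{R}}
\newcommand{\C}{\mathrm{C}}
\newcommand{\bR}{\mathbb{R}}
\newcommand{\bC}{\mathbb{C}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\FF}{\mathbb{F}}
\newcommand{\RR}{\mathcal{R}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cQ}{\mathcal{Q}}
\newcommand{\ZZ}{\mathrm{Z}}
\newcommand{\ee}{\mathrm{e}}
\newcommand{\eps}{\varepsilon}
\newcommand{\pH}{{}^{\mathrm{p}}\mathcal{H}}
\newcommand{\card}{\mathrm{card}}
\newcommand{\supp}{\operatorname{supp}}
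\newcommand{\pr}{\mathrm{pr}}

\title[Tight bounds on sign conditions restricted to varieties]
{Tight bounds on the Betti numbers of zero-nonzero patterns and sign conditions restricted to arbitrary varieties}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $V$ be a real algebraic set of degree $D$ and dimension $p\ge1$, with arbitrary singularities, in an affine space of any dimension. We prove that the Betti numbers of the realizations on $V$ of all sign conditions of $s$ polynomials of degree at most $d$ add up to at most
\[
O(1)^p\cdot D\cdot(D+d+sd/p)^p .
\]
This is optimal up to the factor $O(1)^p$ for all values of the parameters, already for the number of connected components. Basu and Parida had bounded the number of connected components by $O(1)^pD^p((sd)^p+D)$, under a hypothesis on the local real dimension of $V$. We prove the same bound for zero-nonzero patterns on complex algebraic sets, and thereby answer the three questions at the end of their paper. The central step shows that every complex projective algebraic set of degree $D$ and dimension $p$ has total Betti number at most $8D(4D-1)^p$. We give applications to hypersurface sections of singular varieties and to algebraic computation trees.
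\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Let $\R$ be a real closed field and $\C=\R[i]$. For a finite set $\cP$ of polynomials, the elements of $\{0,1\}^{\cP}$ are called \emph{zero-nonzero patterns}, and those of $\{0,1,-1\}^{\cP}$ \emph{sign conditions}. The \emph{realization} of a pattern $\rho$ on a set $V\subset\C^N$ is
\[
\RR(\rho,V)=\{x\in V\mid P(x)=0\iff\rho(P)=0,\text{ for all }P\in\cP\}.
\]
The same formula is used in $\PP^N_\C$ when $\cP$ consists of forms, i.e.\ homogeneous polynomials. When the coefficients lie in $\R$, the realization of a sign condition $\sigma$ on $S\subset\R^N$ is
\[
\RR(\sigma,S)=\{x\in S\mid \operatorname{sign}P(x)=\sigma(P)\text{ for all }P\in\cP\}.
\]

\subsection{Background and prior work}
The classical estimates on the topology of these sets are those of Ole\u{\i}nik--Petrovski\u{\i}, Thom and Milnor (see \cite{Milnor}) and of Warren \cite{Warren}. They are exponential in $N$. In discrete geometry and complexity theory the polynomials are often restricted to a variety of much smaller dimension, and one would like that dimension to replace $N$. For the dependence on the number of polynomials this was achieved by Basu, Pollack and Roy.

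\begin{thmx}[\cite{BPR05}]\label{thmx:BPR}
Let $S\subset\R^N$ have real dimension $p$ and be defined by equations of degree at most $d$, and let $\cP$ consist of $s$ polynomials of degree at most $d$. For $0\le i\le p$, the $i$-th Betti numbers of the sets $\RR(\sigma,S)$ add up to at most $s^{p-i}\cdot O(d)^N$.
\end{thmx}

Barone and Basu \cite{BB} separated the roles of the degrees of the equations of $S$ and of the degrees in $\cP$. Walsh \cite{Walsh} bounded the number of components of a hypersurface complement that meet a given variety, in terms of the degree of the variety. Both bounds still depend on $N$. To state the bounds that do not, we need some notation.

\subsection{Basic definitions and notation}
The \emph{degree} of an algebraic set $V$ in $\C^N$ or $\PP^N_\C$ is the sum of the degrees of all its irreducible components, whatever their dimensions. We call $V$ \emph{real} if it is stable under conjugation, and write $V(\R)$ for its set of real points. The dimension $\dim V$ is always taken over $\C$. We write $\ZZ(\cQ,V)$ for the set of common zeros in $V$ of a family $\cQ$, and omit $V$ when it is the whole space.

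Homology has coefficients in $\FF=\mathbb Z/2\mathbb Z$. For a semi-algebraic set $S$, $b_i(S)$ is its $i$-th Betti number and $b(S)=\sum_ib_i(S)$. Thus $b_0(S)$ counts semi-algebraically connected components. For locally closed $S$, $b_c(S)$ is the sum of the Borel--Moore Betti numbers \cite[Chapter 6]{BPRbook}. Over $\bR$ it equals $\sum_i\dim H^i_c(S,\FF)$, and it equals $b(S)$ when $S$ is compact. All constants implied by $O(\cdot)$ are absolute.

The total Betti number of a non-singular variety was bounded in terms of degree and dimension by Laszlo and Viterbo \cite{LV}. Kharlamov sharpened their bound, using an estimate for the class which he credits to Zak (see also \cite{Zak}).

\begin{thmx}[\cite{Kharlamov}]\label{thmx:K}
A non-singular complex projective variety $V$ of dimension $p$ and degree $D>1$ satisfies $b(V)\le D^{p+1}$.
\end{thmx}

For singular $V$, projecting injectively to a space of dimension $2p+1$ and using the estimates of \cite{Milnor} or \cite{WZ} gives the exponent $2p+1$ in place of $p+1$. Basu and Parida obtained the exponent $p+1$ for the number of real components of a large class of singular varieties. Their main theorem is our starting point.

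\begin{thmx}[{\cite[Theorem 2]{BP}}]\label{thmx:BP}
Let $V\subset\C^N$ have degree $D$ and dimension $p$. Suppose that $V$ is a union of irreducible real varieties $V_j$, and that each $V_j(\R)$ has local real dimension $\dim V_j$ at all of its points. If $\cP\subset\R[X_1,\dots,X_N]_{\le d}$ has $s$ elements, then
\[
\sum_{\sigma}b_0(\RR(\sigma,V(\R)))\le O(1)^p\cdot D^p\cdot((sd)^p+D).
\]
\end{thmx}

For fixed $p$, the examples in \cite{BP} have on the order of $D(sd)^p+D^{p+1}$ components. The coefficient of $(sd)^p$ was thus known only to lie between $D$ and $D^p$. Three problems are posed in \cite[Section 6]{BP}:
\begin{enumerate}[(1)]
\item to close this gap;
\item to remove the hypothesis on the local real dimension;
\item to bound the Betti numbers of the realizations of zero-nonzero patterns on an algebraic set independently of $N$. (The case $V=\C^N$ is treated in \cite{BPR09}.)
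\end{enumerate}

The work closest to ours on the complex side is that of Wan and Zhang \cite{WZ} and the following recent theorem of Pan, Zhang and Zhang. Both papers also cover positive characteristic, which we do not.

\begin{thmx}[{\cite[Theorems 1 and 2]{PZZ}}]\label{thmx:PZZ}
For every projective variety $V$ of degree $D$ and dimension $p$ there is a constant $c_V$ such that every hypersurface section $Y\subset V$ of degree $d$ satisfies $b(Y)\le 3Dd^p+c_Vd^{p-1}$. If $V$ is an irreducible local complete intersection, the factor $3$ can be dropped.
\end{thmx}

\subsection{Summary of main contributions}
We solve the three problems above. Theorem~\ref{thm:main} improves the bound of Theorem~\ref{thmx:BP} to $O(1)^pD(D+d+sd/p)^p$, holds for every real algebraic set, and bounds all the Betti numbers. Theorem~\ref{thm:patterns} is its counterpart for zero-nonzero patterns over $\C$. Theorem~\ref{thm:variety} extends Theorem~\ref{thmx:K} to all algebraic sets, at the cost of a factor $8\cdot4^p$.

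\subsubsection{Methods}
In \cite{BP}, a hypersurface section of $V$ is treated as a new variety of degree $O(Dd)$, which leads to the term $(Dd)^p$. We instead attach to each locally closed set $X\subset\PP^N_\bC$ a polynomial $w_t(X)$ in a variable $t$, its \emph{weight}. The coefficients are polar degrees of the perverse cohomology sheaves of the constant sheaf on $X$. The weight has three properties.
\begin{enumerate}[(a)]
\item It bounds $b_c(X)$ as soon as $t\ge3$.
\item It satisfies a B\'ezout inequality: splitting $X$ along any hypersurface of degree $d\le t$ multiplies the total weight by at most $1+2d/(t-d+1)$.
\item For $t\ge4D-1$, every $V$ of degree $D$ and dimension $p$ has $w_t(V)\le8Dt^p$.
\end{enumerate}
The bounds follow by choosing $t$ suitably and applying Smith's inequality.

Several ingredients are known. Measuring a complex by its general linear sections is the idea behind the complexity of Sawin, Forey, Fres\'an and Kowalski \cite{SFFK}. The positivity we need is Beilinson's argument with two hyperplanes \cite{Beilinson}. Comparing a special hypersurface with a general one through a perverse sheaf on a curve is the degeneration method of \cite{WZ}; in \cite{PZZ} degeneration is combined with characteristic classes and with a reduction to perverse sheaves. Projection to a hypersurface is classical and is also used in \cite{BP}. What is new here is a B\'ezout inequality that can be iterated any number of times, obtained by working with \emph{simple} perverse sheaves, and the proof of (c). That proof shows that the locus where a general projection fails to be injective carries at most two thirds of the weight of $V$.

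\subsubsection{Tightness}
For all $p,D,d,s\ge1$, our upper bound and the examples in Remark~\ref{rem:tight} differ by a factor $O(1)^p$. We do not determine the best base of this exponential.

\subsubsection{Applications}
In characteristic zero we remove the factor $3$ from Theorem~\ref{thmx:PZZ} for all $V$, with an error term that depends on $V$ only through $D$ and $p$. We also improve the lower bound of \cite{BP} for algebraic computation trees.

The main theorems are stated in Section~\ref{sec:main} and the applications in Section~\ref{sec:appl}. Section~\ref{sec:proofs} contains the proofs, and Section~\ref{sec:open} some questions.

\section{Upper bounds on zero-nonzero patterns and sign conditions}\label{sec:main}

In this section and the next, $p,D,d\ge1$ and $s\ge0$ are integers. The letter $V$ denotes an algebraic set with $\dim V\le p$ and $\deg V\le D$, and $\cP$ a set of at most $s$ polynomials of degree at most $d$.

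\subsection{Betti numbers of algebraic sets and of zero-nonzero patterns}

\begin{theorem}\label{thm:variety}
If $V\subset\PP^N_\C$, then
\[
b(V)\le 8D(4D-1)^p .
\]
If $V$ is real, the same bound holds for $b(V(\R))$.
\end{theorem}

\begin{theorem}\label{thm:patterns}
Let $V\subset\C^N$, or let $V\subset\PP^N_\C$ and let $\cP$ consist of forms. Then
\[
\sum_{\rho\in\{0,1\}^{\cP}}b_c(\RR(\rho,V))\le 11\cdot\ee^p\cdot D\cdot\Bigl(4D+d+\frac{2sd}{p}\Bigr)^p ,
\]
where $\ee$ is the base of the natural logarithm.
\end{theorem}

\subsection{Betti numbers of sign conditions}
The following is our main result.

\begin{theorem}\label{thm:main}
Let $V\subset\C^N$ be real and $\cP\subset\R[X_1,\dots,X_N]$. Then
\begin{equation}\label{eq:total}
\sum_{\sigma\in\{0,1,-1\}^{\cP}}b(\RR(\sigma,V(\R)))\le 22\cdot17^p\cdot D\cdot\Bigl(D+d+\frac{sd}{p}\Bigr)^p .
\end{equation}
Moreover, for $0\le i\le p$,
\begin{equation}\label{eq:individual}
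\sum_{\sigma\in\{0,1,-1\}^{\cP}}b_i(\RR(\sigma,V(\R)))\le 22\cdot150^p\cdot D\cdot(D+d)^i\Bigl(D+d+\frac{sd}{p}\Bigr)^{p-i}.
\end{equation}
\end{theorem}

\begin{remark}[Tightness]\label{rem:tight}
For all $p,D,d,s\ge1$ there are a non-singular real $V\subset\C^{p+1}$ and a family $\cP$ as above with
\begin{equation}\label{eq:lower}
\sum_\sigma b_0(\RR(\sigma,V(\R)))\ge\tfrac13\cdot9^{-p}\cdot D\cdot(D+d+sd/p)^p .
\end{equation}
The examples are standard, and essentially those of \cite{BP}. Put $f_n(X)=\prod_{j=1}^{\lfloor n/2\rfloor}(X-j)$, and note that $\lfloor n/2\rfloor\ge n/3$ for $n\ge2$. Let $V_0$ be the union of the $D$ hyperplanes $X_{p+1}=1,\dots,X_{p+1}=D$.
\begin{enumerate}[(a)]
\item If $D\ge2$ and $\eps>0$ is small, the hypersurface $\sum_{i=1}^{p+1}f_D(X_i)^2=\eps$ has a real component around each real zero of the left side. This gives at least $(D/3)^{p+1}$ components. For $D=1$, $V_0$ has that many.
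\item If $d\ge2$, the polynomial $\sum_{i=1}^pf_d(X_i)^2$ has at least $D(d/3)^p$ zeros on $V_0(\R)$, all isolated. For $d=1$, $V_0(\R)$ itself has that many components.
\item Let $\cP$ consist of $s$ products of $d$ general affine functions of $X_1,\dots,X_p$. They cut $V_0(\R)$ into $D\sum_{j\le p}\binom{sd}{j}\ge D(sd/p)^p$ open cells.
\end{enumerate}
The largest of the three counts is at least $\frac D3\,3^{-p}\max(D,d,sd/p)^p$, which proves \eqref{eq:lower}.
\end{remark}

\begin{remark}
For $s\ge1$ the right side of \eqref{eq:individual} is at most $O(1)^ps^{p-i}(D^{p+1}+Dd^p)$. This also improves two further results of \cite{BP}, in which the projective closure of $V$ must be non-singular. They are the bound $O(1)^ps^{p-i}D^p(D+d^p)$ of Theorem~7 there, and the bound $O(1)^ps^{p-i}D^2d^p$ of Theorem~5, for complete intersections and $d\ge D$.
\end{remark}

The projective statement \cite[Theorem 4]{BP} improves in the same way.

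\begin{corollary}[Projective case]\label{cor:proj}
If $V\subset\PP^N_\C$ is real and $\cP$ consists of real forms, then
\[
\sum_{\rho\in\{0,1\}^{\cP}}b_0(\RR(\rho,V(\R)))\le O(1)^p\cdot D\cdot(D+d+sd/p)^p .
\]
\end{corollary}

\section{Applications}\label{sec:appl}

\subsection{Betti numbers of intersections with hypersurfaces}

\begin{theorem}\label{thm:sections}
Let $V\subset\PP^N_\C$.
\begin{enumerate}[\upshape(a)]
\item If $Q$ is a form of degree at most $d$, and $d\ge8D$, then
\[
b(\ZZ(Q,V))\le D(d+2)^p+64D^2(d+2)^{p-1}.
\]
\item If $\cQ$ is any set of forms of degree at most $d$, then
\[
b(\ZZ(\cQ,V))\le8D\max(4D-1,\,2d-1)^p.
\]
\item If $\cQ$ is any set of polynomials of degree at most $d$, and $d\ge2$, then
\[
b_c(\ZZ(\cQ,\C^N))\le2d(2d-1)^{N-1}.
\]
\end{enumerate}
\end{theorem}

\begin{remark}
The leading term $Dd^p$ in (a) is the one obtained, and shown to be sharp, in \cite{PZZ} for local complete intersections. Betti numbers over $\FF$ dominate rational ones, so in characteristic zero (c) improves the bound $3(24d+12)^N$ of \cite{WZ}.
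\end{remark}

\subsection{Lower bounds for algebraic computation trees}
Here $\R=\bR$. An algebraic computation tree has real inputs $X_1,\dots,X_N$. A computation vertex introduces a new variable, equal to the sum, difference or product of two constants or earlier variables. A branch vertex has three children, chosen by the sign of a constant or an earlier variable. Each leaf accepts or rejects.

Ben-Or \cite{BenOr} proved that a tree accepting exactly the set $S$ has height at least $c_1\log b_0(S)-c_2N$, for absolute constants $c_1,c_2>0$. In \cite[Theorem 9]{BP} the dependence on $N$ is removed when $S$ lies in a union of non-singular varieties of total degree $D$, but the coefficient of $\log b_0(S)$ drops to $c_1/(1+\log D)$. We restore an absolute coefficient and allow singularities.

\begin{theorem}\label{thm:tree}
Let $V\subset\bC^N$ be real, and let $S$ be the set of points of $V(\bR)$ accepted by an algebraic computation tree of height $h$. If $S\neq\emptyset$, then
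\[
h\ge\log_{15}b_0(S)-(p+1)\log_{15}(4D)-1 .
\]
\end{theorem}

\section{Proofs}\label{sec:proofs}

\subsection{Preliminaries}

\subsubsection{Reduction to the real numbers}
It suffices to treat $\R=\bR$. Indeed, fix $N,p,D,d,s$. The sets $V$ in question are parametrized by finitely many products of Chow varieties, defined over $\mathbb Q$. The families $\cP$ are parametrized by their coefficients, and so are the families $\cQ$ after passing to a basis of their span in each degree. By Hardt's triviality theorem \cite[Chapter 5]{BPRbook} over the real algebraic numbers, the parameter space is a finite union of semi-algebraic pieces over which all the sets in our statements form trivial families. The trivializations extend to every real closed field, and Betti numbers are unchanged by extension. So every tuple of Betti numbers that occurs over $\R$ also occurs over $\bR$. From now on $\PP^N=\PP^N_\bC$.

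\subsubsection{Smith's inequality}
If $Y\subset\PP^N$ is Zariski locally closed and stable under conjugation, then
\begin{equation}\label{eq:smith}
b_c(Y(\bR))\le b_c(Y).
\end{equation}
This is Smith's inequality \cite[Chapter III]{Bredon} for the compact pair $(\overline Y,\overline Y\setminus Y)$.

\subsubsection{Perverse sheaves}
A \emph{complex} is a bounded, algebraically constructible complex of sheaves of $\FF$-vector spaces on a complex variety, in the classical topology. All functors are derived, and supports are closed. For a locally closed subvariety $X$, we write $K_X$ for the restriction of $K$ to $X$, extended by zero. For $Z$ closed with complement $O$ there is a distinguished triangle $K_O\to K\to K_Z$.

Put $\varphi_K(x)=\sum_i(-1)^i\dim\mathcal H^i(K)_x$. For an integer-valued constructible function $\varphi$, put $\chi(X;\varphi)=\sum_nn\,\chi_c(X\cap\varphi^{-1}(n))$, where $\chi_c$ is the Euler characteristic with compact supports. For a morphism $f$, put $f_*\varphi(y)=\chi(f^{-1}(y);\varphi)$.

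We use the following standard facts. See \cite{BBD}, and \cite[Chapters 2 and 3]{Achar} for the classical topology and arbitrary coefficient fields.
\begin{enumerate}[(F1)]
\item Perverse sheaves form the heart of a bounded t-structure, with cohomology functors $\pH^j$ that commute with restriction to open sets. Every perverse sheaf has finite length. On a smooth connected variety of dimension $n$, the complex $\FF[n]$ is a simple perverse sheaf.
\item (Artin vanishing.) If $f$ is an affine morphism and $M$ is perverse, then $\pH^jf_*M=0$ for $j>0$ and $\pH^jf_!M=0$ for $j<0$. If $f$ is finite, or an affine open immersion, then $f_*$ and $f_!$ are t-exact.
\item For the projection $\pr\colon X\times\bC\to X$, the functor $\pr^*[1]$ is t-exact and preserves simple objects.
\item Let $K$ be a complex on $\PP^N\times\Delta$, with $\Delta$ smooth. For a general hyperplane $H$, the inclusion $i$ of $H\times\Delta$ satisfies $i^!K\cong i^*K[-2]$. (By Bertini's theorem $H\times\Delta$ is transverse to a Whitney stratification adapted to $K$, so \cite[Proposition 5.4.13]{KS} applies.)
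\item We have $\varphi_{f_!K}=f_*\varphi_K$ and $\chi(Y;f_*\varphi)=\chi(f^{-1}(Y);\varphi)$.
\end{enumerate}
The \emph{constituents} of $K$ are the Jordan--H\"older factors of all the $\pH^jK$, listed with multiplicity. Their supports lie in $\supp K$, and $K$ is an iterated extension of shifts of them.

\subsection{Proofs of Theorems~\ref{thm:variety} and \ref{thm:patterns}}

\subsubsection{Outline}
We first define polar degrees and show that they are non-negative for perverse sheaves. We then bound them after restriction of a simple perverse sheaf to a hypersurface (Lemma~\ref{lem:cut}). This yields the B\'ezout inequality for the weight (Proposition~\ref{prop:bezout}): a constituent supported in the hypersurface is unchanged, and every other one loses a fixed fraction of its weight. The losses telescope along any chain of equations, however long (Lemma~\ref{lem:chain}).

To bound $w_t(V)$ we project $V$ onto a hypersurface $\Gamma$. The set where the projection is injective, and its image, are described by chains of equations of degree $O(D)$ derived from the Chow form. This gives $w_t(V)\le2w_t(\Gamma)+\frac23w_t(V)$ (Proposition~\ref{prop:master}).

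\subsubsection{Polar degrees}
The first lemma is a well-known computation of Chern classes; compare \cite{Aluffi}.

\begin{lemma}\label{lem:chern}
Let $\varphi$ be a constructible function on $\PP^N$ vanishing outside a closed algebraic set $W$. There is a linear form $\ell$ on $\mathbb Q[\xi]/(\xi^{N+1})$ with the following property. Let $\Lambda_1,\dots,\Lambda_r$ be linear systems of hypersurfaces of degrees $\nu_1,\dots,\nu_r$ without base points on $W$. Then for $(Y_1,\dots,Y_r)$ in a dense Zariski open subset of $\prod_i\Lambda_i$,
\[
\chi(Y_1\cap\dots\cap Y_r;\varphi)=\ell\Bigl(\prod_{i=1}^r\frac{\nu_i\xi}{1+\nu_i\xi}\Bigr).
\]
\end{lemma}

\begin{proof}
By resolution of singularities and induction on dimension, $\varphi$ is an integer combination of functions $f_*1$, where $f\colon X\to W$ and $X$ is smooth and projective. So assume $\varphi=f_*1$. The left side is then the Euler characteristic of $f^{-1}(Y_1\cap\dots\cap Y_r)$. By Bertini's theorem this is a transverse intersection of smooth divisors in $X$. The Gauss--Bonnet and adjunction formulas give the claim, with $\ell(\xi^k)=\int_Xc(TX)\,c_1(f^*\mathcal O(1))^k$.
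\end{proof}

\begin{definition}
For $k\ge0$, let $L$ be the intersection of $k$ general hyperplanes, and let $H,H'$ be two further general hyperplanes. The $k$-th \emph{polar degree} of $\varphi$ is
\[
\delta_k(\varphi)=(-1)^k\chi\bigl(L\setminus(H\cup H');\varphi\bigr).
\]
For a perverse sheaf $M$ we put $\delta_k(M)=\delta_k(\varphi_M)$.
\end{definition}

The number $\delta_k(M)$ is additive in short exact sequences and vanishes for $k>\dim\supp M$. Put $u=-\xi/(1+\xi)$. By inclusion--exclusion, $\delta_k(\varphi)=\ell(u^k(1+u)^2)$. Since
\[
-\frac{\nu\xi}{1+\nu\xi}=\frac{\nu u}{1-(\nu-1)u},
\]
a general tuple $(Y,L,H,H')$, with $Y$ a hypersurface of degree $\nu$, satisfies
\begin{equation}\label{eq:generic}
(-1)^{k+1}\chi\bigl((Y\cap L)\setminus(H\cup H');\varphi\bigr)=\sum_{j>k}\nu(\nu-1)^{j-k-1}\delta_j(\varphi).
\end{equation}
Here $0^0=1$.

\begin{lemma}\label{lem:divisor}
Let $M$ be a perverse sheaf on a smooth variety, and let $Z$ be a divisor that contains the support of no constituent of $M$. Then $M_Z[-1]$ is perverse.
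\end{lemma}

\begin{proof}
Extensions of perverse sheaves are perverse, so we may assume that $M$ is simple. The inclusion of the complement $O$ of $Z$ is an affine morphism, so $M_O$ is perverse by (F2). The map $M_O\to M$ is non-zero, hence surjective. Its kernel is $M_Z[-1]$.
\end{proof}

The next lemma is a form of Beilinson's basic lemma \cite[Lemma 3.3]{Beilinson}.

\begin{lemma}\label{lem:two}
Let $\Delta$ be a point or $\bC$, and let $M$ be perverse on $\PP^N\times\Delta$. Choose a general hyperplane $H'$, and then a general hyperplane $H$. There is a perverse sheaf $A$ on $\Delta$ such that for every $\tau\in\Delta$,
\[
\varphi_A(\tau)=\chi\bigl((\PP^N\setminus(H\cup H'))\times\{\tau\};\varphi_M\bigr).
\]
\end{lemma}

\begin{proof}
We write $H,H'$ also for their products with $\Delta$. Let $i,i'$ be their inclusions, and let $j,j'$ be the inclusions of their complements. By (F2), $M'=j'_*j'^*M$ and $E=j_!j^*M'$ are perverse. Applying (F4) to $M$ and $H'$, we obtain the first of the two triangles
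\begin{equation}\label{eq:triangles}
M_{H'}[-2]\to M\to M',\qquad E\to M'\to M'_H .
\end{equation}
They show that $\varphi_E$ equals $\varphi_M$ outside $H\cup H'$ and vanishes on $H\cup H'$.

We have $i'^!M'=0$. By (F4), $M'_H\cong i_*i^!M'[2]$. By base change, $i'^!(M'_H)$ is therefore a shift of the $!$-restriction of $M'$ to $H\cap H'$, which is zero. Hence $i'^!E=0$, that is, $E\cong j'_*j'^*E$.

Let $q$ be the projection to $\Delta$. It is proper, while $qj$ and $qj'$ are affine. Thus
\[
A:=q_*E\cong(qj)_!\,j^*M'\cong(qj')_*\,j'^*E
\]
is perverse, by the two halves of (F2). The formula follows from (F5).
\end{proof}

\begin{lemma}\label{lem:positive}
If $M$ is perverse on $\PP^N$, then $\delta_k(M)\ge0$ for all $k$, and
\[
\dim H^*(\PP^N,M)\le\sum_k3^k\delta_k(M).
\]
\end{lemma}

\begin{proof}
Take $\Delta$ to be a point in the preceding proof. Then $H^*(\PP^N,E)$ is concentrated in degree $0$ and has dimension $\delta_0(M)$. So $\delta_0(M)\ge0$. For general $H$ the complex $M_H[-1]$ is perverse by Lemma~\ref{lem:divisor}, and $\delta_k(M_H[-1])=\delta_{k+1}(M)$. The first claim follows by induction on $k$.

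For the second we use induction on $\dim\supp M$, starting from $M=0$. Write $\beta(K)=\dim H^*(\PP^N,K)$. The triangles \eqref{eq:triangles}, and the restriction of the first one to $H$, give
\[
\beta(M)\le\beta(E)+\beta(M_H)+\beta(M_{H'})+\beta(M_{H\cap H'}).
\]
By induction the right side is at most $\delta_0(M)+(\frac13+\frac13+\frac19)\sum_{k\ge1}3^k\delta_k(M)$.
\end{proof}

The following proof adapts the degeneration argument of \cite{WZ} to polar degrees.

\begin{lemma}\label{lem:cut}
Let $M$ be a simple perverse sheaf on $\PP^N$, and let $g$ be a form of degree $\nu\ge1$ that does not vanish identically on $\supp M$. Then $M_{\ZZ(g)}[-1]$ is perverse, and for every $k$,
\[
\delta_k\bigl(M_{\ZZ(g)}[-1]\bigr)\le\sum_{j>k}\nu(\nu-1)^{j-k-1}\delta_j(M).
\]
\end{lemma}

\begin{proof}
Perversity is Lemma~\ref{lem:divisor}. Let $\Omega$ be a dense Zariski open set of tuples $(g',H_1,\dots,H_k,H',H)$, with $g'$ a form of degree $\nu$, on which \eqref{eq:generic} holds for $\varphi=\varphi_M$, $Y=\ZZ(g')$ and $L=H_1\cap\dots\cap H_k$. Fix a form $g'$ that occurs in $\Omega$. Put $g_\tau=(1-\tau)g+\tau g'$ and
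\[
\mathcal Y=\{(x,\tau)\in\PP^N\times\bC\mid g_\tau(x)=0\}.
\]
By (F3), $\pr^*M[1]$ is a simple perverse sheaf. Its support is not contained in $\mathcal Y$, as one sees at $\tau=0$. So $(\pr^*M)_{\mathcal Y}$ is perverse by Lemma~\ref{lem:divisor}.

Choose $H_1,\dots,H_k,H',H$ general, in this order. Then $(g',H_1,\dots,H)\in\Omega$, and these hyperplanes compute $\delta_k(M_{\ZZ(g)}[-1])$. Also $(\pr^*M)_{\mathcal Y\cap(L\times\bC)}[-k]$ is perverse, by Lemma~\ref{lem:divisor} applied $k$ times. Lemma~\ref{lem:two} gives a perverse sheaf $A$ on $\bC$ with
\[
\varphi_A(\tau)=(-1)^k\chi\bigl((\ZZ(g_\tau)\cap L)\setminus(H\cup H');\varphi_M\bigr).
\]
The left side of the desired inequality is $-\varphi_A(0)$. Since $\Omega$ is open, $(g_\tau,H_1,\dots,H)$ lies in $\Omega$ for all but finitely many $\tau$. For these $\tau$ the right side is $-\varphi_A(\tau)$.

As $A$ is perverse on a smooth curve, its cohomology sheaves lie in degrees $-1$ and $0$, the sheaf $\mathcal H^0(A)$ has finite support, and $\mathcal H^{-1}(A)$ has no non-zero section supported at a point. The stalk $\mathcal H^{-1}(A)_0$ therefore injects into nearby stalks. For general $\tau$ we get
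\[
-\varphi_A(0)\le\dim\mathcal H^{-1}(A)_0\le\dim\mathcal H^{-1}(A)_\tau=-\varphi_A(\tau).\qedhere
\]
\end{proof}

\subsubsection{The weight and its B\'ezout inequality}

\begin{definition}
For a complex $K$ on $\PP^N$ and a real number $t\ge1$, the \emph{weight} of $K$ is
\[
w_t(K)=\sum_j\sum_{k\ge0}\delta_k(\pH^jK)\,t^k .
\]
For a locally closed subvariety $X\subset\PP^N$ we put $w_t(X)=w_t(\FF_X)$. Subvarieties of $\bC^N$ are regarded as subvarieties of $\PP^N$.
\end{definition}

For example, $w_t(\PP^N)=t^N$, because the complement of two hyperplanes in a projective space of positive dimension has Euler characteristic zero.

\begin{lemma}\label{lem:weight}
The weight is non-decreasing in $t$, is invariant under shifts, and equals the sum of the weights of the constituents. Moreover:
\begin{enumerate}[\upshape(a)]
\item For a triangle $K'\to K\to K''$ we have $w_t(K)\le w_t(K')+w_t(K'')$.
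\item For $X$ locally closed, $w_t(K_X)\le\sum_Mw_t(M_X)$, where $M$ runs over the constituents of $K$.
\item For $X$ locally closed and $t\ge3$, $b_c(X)\le w_t(X)$.
\item Let $K$ be supported in a closed set $V$, and let $\pi\colon V\to\PP^n$ be a linear projection whose center misses $V$. Then $w_t(\pi_*K)=w_t(K)$.
\end{enumerate}
\end{lemma}

\begin{proof}
The $\delta_k$ are additive and non-negative on perverse sheaves. This gives the first sentence and, with the long exact sequence of perverse cohomology, part (a). Since $K$ is an iterated extension of shifts of its constituents, (a) implies (b), and Lemma~\ref{lem:positive} implies $\dim H^*(\PP^N,K)\le w_3(K)$. Taking $K=\FF_X$ gives (c).

In (d) the map $\pi$ is finite, so $\pi_*$ is t-exact and we may assume that $K$ is perverse. By (F5), $\delta_k(\pi_*K)$ is given by the formula defining $\delta_k(K)$, except that the hyperplanes are general among those containing the center. This linear system has no base point on $V$. By Lemma~\ref{lem:chern} the two numbers agree.
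\end{proof}

\begin{notation}
For $t\ge d\ge1$ put $\theta_d=d/(t-d+1)$. For a form $g$, let $\alpha(K,g)$ be the sum of the weights $w_t(M)$ of those constituents $M$ of $K$ whose support is not contained in $\ZZ(g)$.
\end{notation}

\begin{proposition}[B\'ezout inequality]\label{prop:bezout}
Let $t\ge d\ge1$, let $g$ be a form of degree at most $d$, and put $Z=\ZZ(g)$ and $O=\PP^N\setminus Z$. For every complex $K$,
\[
w_t(K_Z)\le w_t(K)-(1-\theta_d)\,\alpha(K,g),\qquad w_t(K_O)\le(1+\theta_d)\,\alpha(K,g).
\]
\end{proposition}

\begin{proof}
The case of constant $g$ is trivial, so let $\nu=\deg g\ge1$. By Lemma~\ref{lem:weight}(b) we may assume that $K=M$ is a simple perverse sheaf. If $\supp M\subset Z$, then $M_Z=M$ and $M_O=0$. Otherwise Lemma~\ref{lem:cut} gives
\begin{equation}\label{eq:cutweight}
w_t(M_Z)\le\sum_j\delta_j(M)\sum_{k=0}^{j-1}\nu(\nu-1)^{j-k-1}t^k .
\end{equation}
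The inner sum is at most $\nu t^{j-1}/(1-\frac{\nu-1}{t})=\theta_\nu t^j\le\theta_dt^j$. Hence $w_t(M_Z)\le\theta_dw_t(M)$. Lemma~\ref{lem:weight}(a) then gives $w_t(M_O)\le(1+\theta_d)w_t(M)$.
\end{proof}

\begin{lemma}\label{lem:chain}
Let $K$ be a complex and let $g_1,\dots,g_n$ be forms of degree at most $d$. Put $Z_0=\PP^N$, $Z_a=\ZZ(\{g_1,\dots,g_a\})$ and $O_a=Z_{a-1}\setminus Z_a$.
\begin{enumerate}[\upshape(a)]
\item If $t\ge d$, then $\sum_\rho w_t(K_{\RR(\rho,\PP^N)})\le(1+2\theta_d)^nw_t(K)$, where $\rho$ runs over the zero-nonzero patterns of $g_1,\dots,g_n$.
\item If $t\ge2d-1$, then $w_t(K_{Z_n})\le w_t(K)$.
\item If $t\ge4d-1$, then
\[
\sum_a\alpha(K_{Z_{a-1}},g_a)\le\tfrac32w_t(K),\qquad
w_t(K_{\PP^N\setminus Z_n})\le\sum_aw_t(K_{O_a})\le2w_t(K).
\]
\end{enumerate}
\end{lemma}

\begin{proof}
Adding the two inequalities of Proposition~\ref{prop:bezout} gives (a) for $n=1$, and the general case follows by induction. In (b) we have $\theta_d\le1$, so no equation increases the weight.

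In (c) we have $\theta_d\le\frac13$. With $\alpha_a=\alpha(K_{Z_{a-1}},g_a)$, the proposition gives
\[
\tfrac23\alpha_a\le w_t(K_{Z_{a-1}})-w_t(K_{Z_a}),\qquad w_t(K_{O_a})\le\tfrac43\alpha_a .
\]
Now sum over $a$. The remaining inequality follows from Lemma~\ref{lem:weight}(a).
\end{proof}

\subsubsection{The weight of an algebraic set}
Let $V\subset\PP^N$ have pure dimension $p$, with $0\le p<N$, and degree $D$. Choose coordinates $(y:x)$, with $y\in\bC^{p+1}$ and $x\in\bC^{N-p}$, such that $y\ne0$ on $V$. Let $\widehat V$ be the affine cone over $V$.

The polynomial in the next lemma is a specialization of the Chow form. Using its derivatives to recover points of given multiplicity is familiar from rational univariate representations \cite{Rouillier}.

\begin{lemma}\label{lem:chow}
There is a polynomial $F(y,T,\lambda)$, with $\lambda\in\bC^{N-p}$, homogeneous of degree $D$ in $(y,T)$, such that for each $y$,
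\[
F(y,T,\lambda)=\prod_{j=1}^D(T-\lambda\cdot x_j),\qquad\text{where }\{x_1,\dots,x_D\}=\{x\mid(y,x)\in\widehat V\}.
\]
The list $x_1,\dots,x_D$ may have repetitions, and is determined by $y$ up to order. In particular, $V$ is cut out by the forms $F(y,\lambda\cdot x,\lambda)$, $\lambda\in\bC^{N-p}$, of degree $D$.
\end{lemma}

\begin{proof}
The map $\widehat V\to\bC^{p+1}$ is finite, and $|x|\le c|y|$ on $\widehat V$ for some constant $c$. Over a dense Zariski open cone $\Omega$ the map is a covering with $D$ sheets. Define $F$ for $y\in\Omega$ by the product formula. Its coefficients are holomorphic and homogeneous in $y$, and bounded on bounded sets. By Riemann's extension theorem they are forms in $y$.

By purity of dimension, the part of $\widehat V$ over $\Omega$ is dense. Given $(y,x)\in\widehat V$, approach it from that part, and pass to a subsequence along which all $D$ points of the fiber converge. The limit is a factorization of $F(y,T,\lambda)$ in which all $(y,x_j)$ lie in $\widehat V$ and $x$ is one of the $x_j$. By unique factorization in $\bC[T,\lambda]$, the list depends only on $y$. Finally, $\prod_j\lambda\cdot(x-x_j)$ vanishes for all $\lambda$ exactly when $x$ is one of the $x_j$.
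\end{proof}

Let $V_m$, for $1\le m\le D$, be the set of $(y:x)\in V$ such that $x$ occurs exactly $m$ times in the list belonging to $y$. Put
\[
G_{m,\lambda}(y,x)=(\partial_T^mF)(y,\lambda\cdot x,\lambda).
\]
This is a form of degree $D-m$ in $(y,x)$. It vanishes on $V_{m'}$ for all $m'>m$, and
\begin{equation}\label{eq:G}
G_{m,\lambda}(y,x)=m!\prod_{j:\,x_j\ne x}\lambda\cdot(x-x_j)\qquad\text{on }V_m .
\end{equation}
At each point of $V_m$, this is a non-zero polynomial in $\lambda$.

For $\lambda\ne0$ consider the projection $\pi\colon V\to\PP^{p+1}$, $\pi(y:x)=(y:\lambda\cdot x)$. Its center misses $V$, and its image is the hypersurface $\Gamma=\{(y:T)\mid F(y,T,\lambda)=0\}$. Put
\[
U_m=V_m\setminus\ZZ(G_{m,\lambda}),\qquad B_m=V_m\cap\ZZ(G_{m,\lambda}).
\]
By \eqref{eq:G}, $U_m$ consists of the points of $V_m$ that are alone in their fiber of $\pi$. The sets $V_m$, $U_m$ and $B_m$ are locally closed, since $\bigcup_{m'>m}V_{m'}$ is cut out in $\bigcup_{m'\ge m}V_{m'}$ by the forms $G_{m,\lambda'}$, $\lambda'\in\bC^{N-p}$.

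\begin{lemma}\label{lem:good}
For $t\ge4D-1$ and every $\lambda\neq0$, we have $\sum_mw_t(U_m)\le\frac83Dt^p$.
\end{lemma}

\begin{proof}
Let $\Gamma_m$ be the set of $(y:T)$ such that $T$ is a root of $F(y,\cdot,\lambda)$ of multiplicity exactly $m$. Apply Lemma~\ref{lem:chain}(c) to $\FF_\Gamma$ and the forms $\partial_TF,\dots,\partial_T^DF$, and then Proposition~\ref{prop:bezout} to the constant sheaf on $\PP^{p+1}$. This gives
\begin{equation}\label{eq:Gamma}
\sum_mw_t(\Gamma_m)\le2w_t(\Gamma)\le2\theta_Dt^{p+1}\le\tfrac83Dt^p .
\end{equation}

We claim that $\pi(U_m)$ is cut out in $\Gamma_m$ by forms of degree at most $2D$. For $\mu\in\bC^{N-p}$ and $0\le l\le m$, let $c_l$ be the coefficient of $\tau^{m-l}\eta^l$ in $F(y,T+\tau,\lambda+\eta\mu)$. It is a form of degree $D-m+l\le D$ in $(y,T)$. At a point of $\Gamma_m$, order the list so that $\lambda\cdot x_j=T$ exactly for $j\le m$. The terms of degree $m$ in $(\tau,\eta)$ in the product formula give
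\[
\sum_{l=0}^mc_l\tau^{m-l}\eta^l=c_0\prod_{j=1}^m(\tau-\eta\,\mu\cdot x_j),\qquad c_0\ne0 .
\]
The point lies in $\pi(U_m)$ if and only if $x_1=\dots=x_m$. This holds if and only if, for every $\mu$, the binary form above is $c_0$ times the $m$-th power of a linear form. The last condition says that $c_l/c_0=\binom ml(c_1/(mc_0))^l$ for all $l$, or equivalently
\[
m(l+1)\,c_0c_{l+1}=(m-l)\,c_1c_l\qquad(1\le l<m).
\]
These equations are homogeneous of degree at most $2D$, and finitely many of them suffice. Since $\pi(U_m)\subset\Gamma_m$, the claim follows.

As $t\ge2(2D)-1$, Lemma~\ref{lem:chain}(b) gives $w_t(\pi(U_m))\le w_t(\Gamma_m)$. The map $\pi$ is proper, it is injective on $U_m$, and $U_m=\pi^{-1}(\pi(U_m))$. Hence $\pi_*\FF_{U_m}\cong\FF_{\pi(U_m)}$, and $w_t(U_m)=w_t(\pi(U_m))$ by Lemma~\ref{lem:weight}(d). Now use \eqref{eq:Gamma}.
\end{proof}

\begin{lemma}\label{lem:bad}
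For $t\ge4D-1$ and general $\lambda$, we have $\sum_mw_t(B_m)\le\frac23w_t(V)$.
\end{lemma}

\begin{proof}
For $m=1,\dots,D$ in turn, write down a basis of the linear span of the forms $G_{m,\lambda'}$, $\lambda'\in\bC^{N-p}$. Call the resulting sequence $g_1,\dots,g_n$, and let $m(a)$ be the value of $m$ from which $g_a$ comes. With $Z_a$ and $O_a$ as in Lemma~\ref{lem:chain}, $V_m$ is the disjoint union of the consecutive sets $V\cap O_a$ with $m(a)=m$. Put $K_a=\FF_{V\cap Z_{a-1}}$ and $\alpha_a=\alpha(K_a,g_a)$. By Lemma~\ref{lem:chain}(c),
\[
\sum_a\alpha_a\le\tfrac32w_t(V).
\]
None of these objects depends on $\lambda$.

For each $a$, and each constituent $M$ of $K_a$ counted in $\alpha_a$, pick a point of $\supp M\setminus\ZZ(g_a)$. It lies in $V\cap O_a\subset V_{m(a)}$. There are finitely many such points. So by \eqref{eq:G}, for general $\lambda$ the form $G_{m(a),\lambda}$ does not vanish identically on $\supp M$, for all these pairs $(a,M)$.

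Fix such a $\lambda$ and an index $a$. Put $Z=\ZZ(G_{m(a),\lambda})$ and $O=\PP^N\setminus\ZZ(g_a)$, so that $\FF_{B_{m(a)}\cap O_a}=(K_a)_{Z\cap O}$. If a constituent $M$ of $K_a$ is not counted in $\alpha_a$, then $M_{Z\cap O}=0$. If it is counted, two applications of Proposition~\ref{prop:bezout}, with $\theta_D\le\frac13$, give
\[
w_t(M_{Z\cap O})\le\tfrac43w_t(M_Z)\le\tfrac49w_t(M).
\]
By Lemma~\ref{lem:weight}(a) and (b),
\[
\sum_mw_t(B_m)\le\sum_aw_t(B_{m(a)}\cap O_a)\le\tfrac49\sum_a\alpha_a\le\tfrac23w_t(V).\qedhere
\]
\end{proof}

We now drop the assumption of pure dimension.

\begin{proposition}\label{prop:master}
Let $V$ be an algebraic set with $\dim V\le p$ and $\deg V\le D$, and let $t\ge4D-1$. Then $w_t(V)\le8Dt^p$ if $V\subset\PP^N$, and $w_t(V)\le11Dt^p$ if $V\subset\bC^N$.
\end{proposition}

\begin{proof}
First let $V$ be projective, of pure dimension $p\ge0$ and degree $D$. If $p=N$, then $w_t(V)=t^p$. Otherwise Lemmas~\ref{lem:weight}(a), \ref{lem:good} and \ref{lem:bad} give
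\[
w_t(V)\le\sum_m\bigl(w_t(U_m)+w_t(B_m)\bigr)\le\tfrac83Dt^p+\tfrac23w_t(V).
\]
Since $w_t(V)$ is finite, $w_t(V)\le8Dt^p$.

For an arbitrary projective $V$, let $V^k$ be the union of its $k$-dimensional components, $D_k=\deg V^k$, and $W^k=\bigcup_{l>k}V^l$. Taking products of the equations in Lemma~\ref{lem:chow}, we see that $W^k$ is cut out by forms of degree at most $D$. For $k<p$, Lemma~\ref{lem:chain}(c) therefore gives
\[
w_t(V^k\setminus W^k)\le2w_t(V^k)\le16D_kt^k\le8D_kt^p .
\]
By Lemma~\ref{lem:weight}(a), $w_t(V)\le w_t(V^p)+\sum_{k<p}w_t(V^k\setminus W^k)\le8Dt^p$.

An affine $V$ is obtained from its projective closure by removing a hyperplane. By Proposition~\ref{prop:bezout} this multiplies the weight by at most $1+1/t\le\frac43$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:variety}]
Combine Lemma~\ref{lem:weight}(c) and Proposition~\ref{prop:master} with $t=4D-1$. The real case follows from \eqref{eq:smith}.
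\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:patterns}]
In the affine case, homogenize the polynomials. Take $t=4D+d+2sd/p$. Then $2s\theta_d\le p$, so $(1+2\theta_d)^s\le\ee^p$. By Lemmas~\ref{lem:weight}(c) and \ref{lem:chain}(a) and Proposition~\ref{prop:master},
\[
\sum_\rho b_c(\RR(\rho,V))\le(1+2\theta_d)^sw_t(V)\le11\,\ee^pDt^p.\qedhere
\]
\end{proof}

\subsection{Proofs of Theorem~\ref{thm:main} and Corollary~\ref{cor:proj}}

\subsubsection{Outline}
Smith's inequality controls the Borel--Moore homology of sign conditions. To pass to ordinary homology, we retract each realization onto a compact set described by a slightly larger family of polynomials. For \eqref{eq:individual} we add a Mayer--Vietoris argument. The retraction and the Mayer--Vietoris argument follow \cite{BPR05}, except that we apply the latter to blocks of about $D/d$ polynomials rather than to single ones.

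\subsubsection{Proof of Theorem~\ref{thm:main}}
For $\eps>0$ put
\[
\cP^\eps=\{X_1^2+\dots+X_N^2-1/\eps\}\cup\{P,\,P+\eps,\,P-\eps\mid P\in\cP\}.
\]

\begin{lemma}\label{lem:real}
Let $W\subset\bC^N$ be a real algebraic set, let $\cP$ consist of at most $s$ real polynomials of degree at most $d$, and let $t\ge\max(3,d)$. Put
\[
\Theta=(1+2\theta_2)(1+2\theta_d)^{3s}\,w_t(W).
\]
\begin{enumerate}[\upshape(a)]
\item If $S$ is a locally closed union of realizations on $W(\bR)$ of sign conditions on $\cP^\eps$, then $b_c(S)\le\Theta$.
\item For small $\eps>0$, the compact set
\[
S_\eps=\{x\in W(\bR)\mid\|x\|^2\le1/\eps,\text{ and }|P(x)|\notin(0,\eps)\text{ for all }P\in\cP\}
\]
satisfies $b_i(S_\eps)=\sum_\sigma b_i(\RR(\sigma,W(\bR)))$ for all $i$, where $\sigma$ runs over the sign conditions on $\cP$. In particular, $\sum_\sigma b(\RR(\sigma,W(\bR)))\le\Theta$.
\end{enumerate}
\end{lemma}

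\begin{proof}
(a) Filter $S$ by the closed subsets on which at most $k$ members of $\cP^\eps$ are non-zero. Each successive difference is a topological disjoint union of realizations of sign conditions $\sigma'$ on $\cP^\eps$. So $b_c(S)\le\sum_{\sigma'}b_c(\RR(\sigma',W(\bR)))$. For a pattern $\rho$ on $\cP^\eps$, the set of real points of $\RR(\rho,W)$ is the topological disjoint union of the $\RR(\sigma',W(\bR))$ with $|\sigma'|=\rho$. By \eqref{eq:smith} and Lemma~\ref{lem:weight}(c), the last sum is therefore at most $\sum_\rho w_t(\RR(\rho,W))$. This is at most $\Theta$, by Lemma~\ref{lem:chain}(a) applied first to the quadric and then to the other polynomials.

(b) On $\RR(\sigma,W(\bR))$, let $\psi(x)$ be the maximum of $\|x\|^2$ and of the numbers $1/|P(x)|$ with $\sigma(P)\ne0$. This function is continuous and semi-algebraic. By Hardt's theorem it is trivial over $[1/\eps,\infty)$ for small $\eps$. Hence $\{\psi\le1/\eps\}$ is a deformation retract of $\RR(\sigma,W(\bR))$. As $\sigma$ varies, these retracts are compact and pairwise disjoint, and their union is $S_\eps$. Finally, $b(S_\eps)=b_c(S_\eps)\le\Theta$ by (a).
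\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Apply Lemma~\ref{lem:real} with $W=V$ and $t=4D+d+6sd/p$. Since $t\ge5$, we have $1+2\theta_2\le2$. Also $6s\theta_d\le p$. By Proposition~\ref{prop:master},
\begin{equation}\label{eq:Theta}
\Theta\le22\,\ee^pD\,(4D+d+6sd/p)^p .
\end{equation}
As $6\ee<17$, this proves \eqref{eq:total}.

For \eqref{eq:individual}, put $r=\lceil D/d\rceil$, so that $(D+d)/2\le rd\le D+d$. Divide $\cP$ into blocks $\cP_1,\dots,\cP_n$ of at most $r$ polynomials each, with
\[
n\le\lceil s/r\rceil\le1+\frac{2sd}{D+d}.
\]
Fix $\eps$ as in Lemma~\ref{lem:real}(b), and let $X=\{x\in V(\bR)\mid\|x\|^2\le1/\eps\}$. The sets
\[
A_a=\{x\in X\mid0<|P(x)|<\eps\text{ for some }P\in\cP_a\}
\]
are open in $X$, and $S_\eps=X\setminus\bigcup_aA_a$. For $J\subset\{1,\dots,n\}$ put $A_J=\bigcap_{a\in J}A_a$, with $A_\emptyset=X$. The sequence of sheaves on $X$
\[
\dots\to\bigoplus_{\card J=2}\FF_{A_J}\to\bigoplus_{\card J=1}\FF_{A_J}\to\FF_X\to\FF_{S_\eps}\to0
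\]
is exact. This is clear at points of $S_\eps$, and at any other point the stalk is the augmented chain complex of a simplex. The associated spectral sequence gives
\[
b_i(S_\eps)\le\sum_J\dim H_c^{i+\card J}(A_J,\FF)\le\sum_{\card J\le p-i}b_c(A_J).
\]
The second inequality holds because $X$ has real dimension at most $p$.

For $\card J\le p$, the family $\bigcup_{a\in J}\cP_a$ has at most $rp$ members. Applying Lemma~\ref{lem:real}(a) and \eqref{eq:Theta} to this family, we get
\[
b_c(A_J)\le22\,\ee^pD(4D+d+6rd)^p\le22\,(10\ee)^pD(D+d)^p .
\]
Since $p^j/j!\le\ee^p$ for all $j$, the number of sets $J$ in the sum is at most
\[
\sum_{j=0}^{p-i}\frac{n^j}{j!}\le\ee^p\Bigl(1+\frac np\Bigr)^{p-i}\le(2\ee)^p\Bigl(\frac{D+d+sd/p}{D+d}\Bigr)^{p-i}.
\]
Multiplying the last two bounds and using $20\ee^2<150$ gives \eqref{eq:individual}.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:proj}]
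Let $V'$ be the intersection of the affine cone over $V$ with the quadric $X_0^2+\dots+X_N^2=1$. No component of the cone lies in the quadric, since each contains the origin. So $\dim V'\le p$, and $\deg V'\le2D$ by B\'ezout's theorem. The map $V'(\bR)\to V(\bR)$ is continuous and surjective. Hence each component of each $\RR(\rho,V(\bR))$ contains the image of a component of some $\RR(\sigma,V'(\bR))$. Now apply \eqref{eq:total} to $V'$.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:sections}}

\begin{proof}
(a) We may assume that $\nu=\deg Q\ge1$. Put $Z=\ZZ(Q)$, and let $M$ be a constituent of $\FF_V$. We claim that $w_3(M_Z)\le w_{d+2}(M)$. This is clear if $\supp M\subset Z$. Otherwise use \eqref{eq:cutweight}, which holds for every $t\ge1$ by Lemma~\ref{lem:cut}. For $t=3$ its inner sum is at most $\nu(\nu+2)^{j-1}\le(d+2)^j$, which proves the claim. By Lemma~\ref{lem:weight},
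\[
b(V\cap Z)\le w_{d+2}(V).
\]

Write $w_t(V)=\sum_{k=0}^pa_kt^k$, with $a_k\ge0$. Proposition~\ref{prop:master} with $t=4D$ gives $a_k\le8D(4D)^{p-k}$. A general linear space of codimension $p$ meets $V$ in at most $D$ points. Near each of them $V$ is smooth of dimension $p$, so $\FF_V[p]$ is perverse there. Hence $a_p\le D$. Since $4D\le(d+2)/2$,
\[
w_{d+2}(V)\le D(d+2)^p+8D\sum_{k<p}(4D)^{p-k}(d+2)^k\le D(d+2)^p+64D^2(d+2)^{p-1}.
\]

(b) Use Lemmas~\ref{lem:weight}(c) and \ref{lem:chain}(b) and Proposition~\ref{prop:master}, with $t=\max(4D-1,2d-1)$.

(c) Use the same two lemmas with $t=2d-1$. By Proposition~\ref{prop:bezout}, $w_t(\bC^N)\le(1+1/t)t^N=2d(2d-1)^{N-1}$.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:tree}}

\begin{lemma}\label{lem:product}
For an algebraic set $X\subset\bC^N$ and $t\ge1$, we have $w_t(X\times\bC)\le(t+1)w_t(X)$.
\end{lemma}

\begin{proof}
By (F2) and (F3), it suffices to compare the weights of a perverse sheaf $M$ on $\bC^N$ and of $M'=\pr^*M[1]$ on $\bC^{N+1}$, both extended by zero. Let $\chi_k=\chi(L;\varphi_M)$ for a general $L$ of codimension $k$, and define $\chi'_k$ likewise for $M'$. Thus $\delta_k(M)=(-1)^k(\chi_k-2\chi_{k+1}+\chi_{k+2})$.

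We have $\chi'_0=-\chi_0$. For $k\ge1$, a general affine subspace of codimension $k$ in $\bC^{N+1}$ projects isomorphically onto a general one of codimension $k-1$ in $\bC^N$, so $\chi'_k=-\chi_{k-1}$. Therefore $\delta_k(M')=\delta_{k-1}(M)$ for $k\ge1$, and
\[
\delta_0(M')=\chi_0-\chi_1=\sum_k(-1)^k\delta_k(M)\le w_t(M).\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:tree}]
Following \cite{BenOr}, consider a leaf whose path has $n_1$ computation vertices and $n_2$ branch vertices, with $n_1+n_2\le h$. Let $W\subset V\times\bC^{n_1}$ be cut out by the equations, of degree at most $2$, that define the new variables. The set of inputs in $V(\bR)$ that reach the leaf is empty or homeomorphic to $\RR(\sigma,W(\bR))$, for a sign condition $\sigma$ on at most $n_2$ polynomials of degree at most $1$.

Take $t=3$, so that $\theta_1=\frac13$ and $\theta_2=1$. By Lemmas~\ref{lem:chain}(b) and \ref{lem:product} and Proposition~\ref{prop:master},
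\[
w_3(W)\le4^{n_1}w_3(V)\le4^{n_1}w_{4D}(V)\le4^{n_1}\cdot11D(4D)^p .
\]
By Lemma~\ref{lem:real}(b), the number of components of $\RR(\sigma,W(\bR))$ is at most
\[
3\,(5/3)^{3n_2}\,w_3(W)\le5^h\cdot33D(4D)^p .
\]
There are at most $3^h$ leaves. Hence $b_0(S)\le15^{h+1}(4D)^{p+1}$, which is the assertion.
\end{proof}

\section{Open problems and future work}\label{sec:open}

\begin{enumerate}[1.]
\item Can the bound in Theorem~\ref{thm:variety} be replaced by $O(D^{p+1})$ for $D\ge2$, as in the non-singular case? The base $4$ comes from the condition $t\ge4D-1$ in Lemmas~\ref{lem:good} and \ref{lem:bad}.
\item Do Theorems~\ref{thm:variety} and \ref{thm:patterns} hold for \'etale cohomology in positive characteristic? Our proof uses characteristic zero in (F5) and Lemma~\ref{lem:chern}, and through them in the invariance of the weight under projection.
\item Suppose that $V$ is cut out by equations of degree at most $d_0$, with $d_0$ much smaller than $D$. Does \eqref{eq:total} hold with $O(1)^pD(d_0+d+sd/p)^p$ on the right side?
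\end{enumerate}

\end{document}
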